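# A short proof of the sharp rate of memory loss for null recurrent Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chevyrev and Korepanov proved the sharp rate of memory loss for a null recurrent renewal chain under two-sided bounds on the tail of the return time and a smoothness condition on its law. Without smoothness they obtained a slower rate, for tail exponents $\alpha\in(1/2,1)$. We give a short proof of both results, with no Fourier analysis and no case distinction in $\alpha$. It shows that the smoothness condition is unnecessary: the tail bounds alone give the sharp rate for every $\alpha\in(0,1)$.

## 1. Introduction

Let $(p_k)_{k\ge1}$ be a probability distribution and put $z_n=\sum_{k>n}p_k$. Consider the Markov chain on $\{m\ge0: z_m>0\}$ that moves from $m$ to $0$ with probability $p_{m+1}/z_m$, and to $m+1$ otherwise. Its return time to $0$ has law $p$. Let $P$ be its transition operator on measures, and set
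$$
b_\ell(n)=\|P^{n+\ell}\delta_0-P^n\delta_0\|_{\mathrm{TV}},
$$
where $\|\cdot\|_{\mathrm{TV}}$ is the sum of the absolute values of the masses. Bounds on $b_\ell(n)$ give rates of memory loss for general Harris chains [CK, Section 3].

We always assume aperiodicity, in the following form: for some $c_\#>0$ and $N_\#\ge1$,
$$
\gcd\{1\le k\le N_\#:\ p_k\ge c_\#\}=1. \tag{A}
$$
The tail hypothesis is
$$
c\,\rho(n)\le z_n\le\rho(n)\qquad(n\ge1), \tag{T}
$$
where $c\in(0,1]$ and $\rho$ is regularly varying with index $-\alpha\in(-1,0)$. Constants implied by $\lesssim$ and $\gtrsim$ depend only on $c_\#$, $N_\#$, $c$ and $\rho$.

### Previous results

The main theorem of Chevyrev and Korepanov is the following.

**Theorem** [CK, Theorem 2.10]. *Assume (A) and (T). Uniformly in $n\ge\ell\ge1$:*

*(i) if $\alpha>1/2$, then $b_\ell(n)\lesssim \dfrac{n\rho(n)^2}{\ell\rho(\ell)^2}$;*

*(ii) if $\sum_{k>m}|p_k-p_{k+1}|\le c^{-1}m^{-1}\rho(m)$ for all $m\geq 1$, then $b_\ell(n)\lesssim\dfrac{\rho(n)}{\rho(\ell)}$.*

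Their proof [CK, Section 6] estimates the increments of the renewal sequence pointwise, using oscillatory integrals. It has ten lemmas, needs different estimates for (i) and (ii), and separates the cases $\alpha<1/2$, $\alpha=1/2$ and $\alpha>1/2$. I know of no other proof.

The same paper has two further results on $b_\ell(n)$. An upper tail bound alone gives $b_\ell(n)\lesssim\ell^{2/3}\rho(n)^{1/3}$ [CK, Theorem 2.6]. If the renewal sequence is non-increasing, there is an exact formula [CK, Theorem 2.8]. The proof of that formula is short, and Korepanov and Wei [KW] recently adapted it to intermittent maps. It does not yield the theorem above, whose hypotheses do not imply monotonicity.

### What is new

**Theorem 1.** *Assume (A) and (T). Then, uniformly in $n\ge\ell\ge1$,*
$$
b_\ell(n)\lesssim\frac{\rho(n)}{\rho(\ell)}.
$$

This is (ii) without its smoothness hypothesis, and with the same dependence of constants. It also implies (i), because $\ell\rho(\ell)\lesssim n\rho(n)$ for $\ell\le n$; see (2) below.

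The proof rests on two observations.

1. Since $b_\ell(n)$ is non-increasing in $n$, it is at most its average over earlier times. So we need only bound a *sum* of increments of the renewal sequence, and no pointwise estimate is required.
2. As a function of the shift, this sum satisfies a mean value inequality. A maximum principle then bounds it.

Section 2 contains the whole proof. Section 3, which is not needed for Theorem 1, proves the matching lower bound and shows that the same argument improves [CK, Theorem 2.6].

### Credit and tools

The coupling in Step 2 is Ornstein's [O], truncated at the current distance. Testing a coupling against a concave function of the distance is a standard method; see [CL] for diffusions and [LW] for jump processes. Step 4 is an elementary discrete version of the Ishii–Lions maximum principle argument [IL, BCI]. No result from these papers or from [CK] is used.

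We use two textbook facts about a positive regularly varying function $g$ of index $\beta$ [BGT, Theorem 1.5.2 and §1.5.6]. First, $g(\lfloor\lambda n\rfloor)/g(n)\to\lambda^\beta$ for each $\lambda>0$. Second, by Karamata's theorem, for all $n\ge1$,
$$
\sum_{k=1}^n g(k)\le C_g\,n g(n)\quad\text{if }\beta>-1,
\qquad
\sum_{k>n} g(k)\le C_g\,n g(n)\quad\text{if }\beta<-1. \tag{1}
$$
Put $Z_n=z_0+\dots+z_n$. Since $z$ is non-increasing, $Z_{2n}\le2Z_n$. By (T) and (1),
$$
c\,\ell\rho(\ell)\le \ell z_\ell\le Z_n\lesssim n\rho(n)\qquad(1\le\ell\le n). \tag{2}
$$

## 2. Proof of Theorem 1

Let $u=\sum_{k\ge0}p^{*k}$ be the renewal sequence. Thus $u_r=P^r\delta_0(\{0\})$ for $r\ge0$, and $u_r=0$ for $r<0$. Decomposing at the last visit to $0$ gives
$$
P^t\delta_0(\{m\})=u_{t-m}\,z_m. \tag{3}
$$
Fix $n\ge\ell\ge1$ and define
$$
V(d)=\sum_{r\le 2n}|u_r-u_{r-d}|,\qquad d=0,1,2,\dots
$$
Then $V(0)=0$, and $V$ is bounded by $2U_{2n}$, where $U_m=u_0+\dots+u_m$.

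### Step 1. Averaging in time

The operator $P$ contracts total variation, so $b_\ell(t)$ is non-increasing in $t$. By (3),
$$
(n+1)\,b_\ell(n)\le\sum_{t=0}^n b_\ell(t)
=\sum_{m=0}^{2n}z_m\sum_{t=0}^n|u_{t+\ell-m}-u_{t-m}|
\le Z_{2n}\,V(\ell). \tag{4}
$$
By (2), this gives $b_\ell(n)\lesssim\rho(n)V(\ell)$. It remains to prove that $V(\ell)\lesssim1/\rho(\ell)$, uniformly in $n$.

### Step 2. A mean value inequality

Consider the probability distribution $q=\sum_{k\ge0}2^{-k-1}p^{*k}$. We have
$$
u=q+q*u, \tag{5}
$$
since the coefficient of $p^{*k}$ on the right is $2^{-k-1}+\sum_{i=0}^k2^{-i-1}=1$. Let $Y,Y'$ be independent with law $q$. For $d\ge1$ put
$$
\xi_d=(Y-Y')\,\mathbf 1\{|Y-Y'|\le d\}.
$$
This variable is symmetric, and $|\xi_d|\le d$. We claim that
$$
V(d)\le 2+\mathbb E\,V(d+\xi_d)\qquad(d\ge1). \tag{6}
$$

The variable $\tilde Y=Y-\xi_d$ equals $Y'$ on the event $\{|Y-Y'|\le d\}$, and equals $Y$ otherwise. Exchanging $Y$ and $Y'$ preserves both their joint law and this event, so $\tilde Y$ also has law $q$. Apply (5) at $r$ using $\tilde Y$, and at $r-d$ using $Y=\tilde Y+\xi_d$:
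$$
u_r-u_{r-d}=q_r-q_{r-d}+\mathbb E\big[u_{r-\tilde Y}-u_{r-\tilde Y-(d+\xi_d)}\big].
$$
Take absolute values and sum over $r\le2n$. The terms in $q$ contribute at most $2$. Since $\tilde Y\ge0$, the index $r-\tilde Y$ is at most $2n$, so the last term contributes at most $\mathbb E\,V(d+\xi_d)$. This proves (6).

### Step 3. The variance of $\xi_d$

Put $\sigma_d^2=\mathbb E\,\xi_d^2$. This is non-decreasing in $d$ and at most $d^2$. We claim that
$$
\sigma_d^2\gtrsim d^2\rho(d)\qquad(d\ge1). \tag{7}
$$

Let $G$ be the set in (A). By Bézout's identity, there are consecutive integers $a$ and $a+1$ that are both sums of elements of $G$, allowing repetitions and the empty sum. There are finitely many possible sets $G$, so the total number $h$ of summands can be bounded in terms of $N_\#$. Hence
$$
\sigma_1^2=\mathbb P(|Y-Y'|=1)\ge q_aq_{a+1}\ge\tfrac14(c_\#/2)^h. \tag{8}
$$
This gives (7) on any bounded range of $d$.

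For large $d$, fix $\varepsilon\in(0,1)$ with $c\,\varepsilon^{-\alpha}=3$. By (T) and regular variation,
$$
\sum_{\varepsilon d<j\le d}p_j\ge c\rho(\lfloor\varepsilon d\rfloor)-\rho(d)\ge\rho(d)
\qquad\text{for } d\ge d_0(c,\rho).
$$
Also $\mathbb P(|Y-Y'|=j)\ge2q_0q_j\ge p_j/4$ for $j\ge1$. Therefore $\sigma_d^2\ge\frac14\varepsilon^2d^2\rho(d)$ for $d\ge d_0$, which proves (7).

### Step 4. The maximum principle

Define
$$
f(d)=\sum_{k\ge1}\frac{\min(k,d)}{\sigma_k^2},\qquad d\ge0.
$$
Then $f(0)=0$ and $f(d)\ge\sum_{k=1}^d1/k\to\infty$. By (7) and (1), for $d\ge1$,
$$
f(d)\lesssim\sum_{k=1}^d\frac1{k\rho(k)}+d\sum_{k>d}\frac1{k^2\rho(k)}\lesssim\frac1{\rho(d)}, \tag{9}
$$
because the two summands have indices $\alpha-1>-1$ and $\alpha-2<-1$.

For integers $0\le j\le d$ and $k\ge1$,
$$
2\min(k,d)-\min(k,d+j)-\min(k,d-j)=(j-|k-d|)_+ .
$$
Divide by $\sigma_k^2$ and sum over $k$. Keeping only the terms $k\le d$, for which $\sigma_k^2\le\sigma_d^2$, we get for $d\geq 1$
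$$
2f(d)-f(d+j)-f(d-j)\ge\frac{1+2+\dots+j}{\sigma_d^2}\ge\frac{j^2}{2\sigma_d^2}.
$$
Put $j=|\xi_d|$ and take expectations. Since $\xi_d$ is symmetric,
$$
\mathbb E f(d+\xi_d)\le f(d)-\tfrac14\qquad(d\ge1). \tag{10}
$$

Now let $W=V-9f$. Since $V$ is bounded and $f\to\infty$, the function $W$ attains its maximum on $\{0,1,2,\dots\}$. By (6) and (10),
$$
W(d)\le \mathbb E\,W(d+\xi_d)-\tfrac14\qquad(d\ge1), \tag{11}
$$
so the maximum is not attained at any $d\ge1$. Hence $W\le W(0)=0$, that is, $V\le9f$.

By (9), $V(\ell)\lesssim1/\rho(\ell)$ uniformly in $n$. With Step 1, this proves Theorem 1. ∎

## 3. Two complements

By (3), $\sum_m u_{t-m}z_m=1$ for every $t\ge0$. Summing over $t\le M$, and then over $t\le2M$, gives the classical inequalities
$$
M+1\le U_MZ_M\le2M+1\qquad(M\ge0). \tag{12}
$$

### Sharpness

The following lower bound appears in [CK, Corollary 2.4] when $z$ itself is regularly varying. We use the same test set.

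**Proposition 2.** *Under (T), $b_\ell(n)\gtrsim\rho(n)/\rho(\ell)$ uniformly in $n\ge\ell\ge1$.*

*Proof.* The measure $P^n\delta_0$ gives no mass to $\{n+1,\dots,n+\ell\}$. By (3), (12), (2) and (T),
$$
b_\ell(n)\ge\sum_{m=n+1}^{n+\ell}u_{n+\ell-m}z_m\ge z_{2n}U_{\ell-1}\ge\frac{\ell\, z_{2n}}{Z_\ell}\gtrsim\frac{\rho(n)}{\rho(\ell)}. \qquad ∎
$$

So Theorem 1 gives the exact order of $b_\ell(n)$ for every chain satisfying (A) and (T).

### A bound with no tail hypothesis

**Proposition 3.** *Assume only (A). There is $C=C(c_\#,N_\#)$ such that, for all $n,\ell\ge1$,*
$$
b_\ell(n)\le C\,\ell\,\sqrt{Z_n/n}.
$$

*Proof.* We may assume $\ell\le n$, since $b_\ell(n)\le2$ and $Z_n\ge1$. The proofs of (4), (6) and (8) did not use (T). Put $U=U_{2n}\geq 1$ and $L=\lceil\sqrt U\,\rceil$, and define
$$
f_L(d)=\sum_{k=1}^L\frac{\min(k,d)}{\sigma_k^2},\qquad W(d)=V(d)-9f_L(d)-\frac{2Ud}{L}.
$$
The proof of (10) kept only the terms $k\le d$, so (10) holds for $f_L$ when $1\le d\le L$. Since $\mathbb E\,\xi_d=0$, inequality (11) holds for this $W$ in the same range. For $d>L$ we have $W(d)<0=W(0)$, because $V\le2U$. So $W$ again has its maximum at $0$, and
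$$
V(\ell)\le\frac{9L\ell}{\sigma_1^2}+\frac{2U\ell}{L}\le\frac{20\,\ell\sqrt U}{\sigma_1^2}.
$$
By (12), $Z_{2n}\sqrt U\le\sqrt{(4n+1)Z_{2n}}\le\sqrt{8(n+1)Z_n}$. The claim follows from (4) and (8). ∎

Suppose now that we know only $z_n\le\rho(n)$, with $\rho$ regularly varying of index $-\alpha$. For $0<\alpha<1$, Proposition 3 and (1) give
$$
b_\ell(n)\lesssim\min\{1,\ \ell\rho(n)^{1/2}\}\le\ell^{2/3}\rho(n)^{1/3}.
$$
For $1\le\alpha<3/2$, the range of $\ell$ allowed in [CK, Theorem 2.6] satisfies $\ell\lesssim\rho(n)(n/Z_n)^{3/2}$. In that range $\ell\sqrt{Z_n/n}\lesssim\ell^{2/3}\rho(n)^{1/3}$.

Thus Proposition 3 contains [CK, Theorem 2.6]. For fixed $\ell$ and $\alpha<1$ it improves the rate from $\rho(n)^{1/3}$ to $\rho(n)^{1/2}$. This answers the question in [CK, Remark 2.7] of whether that rate can be improved without extra assumptions. We do not claim that the improved rate is optimal.
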